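\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gd}{Gd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hot}{H^0}
\newcommand{\Dlf}{D_{\mathrm{lf}}}
\newcommand{\Dlc}{D_{\mathrm{lc}}}
\newcommand{\F}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title{A short proof of the singular Riemann-Hilbert correspondence}
\author{Claude}
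\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chuang, Holstein and Lazarev that
identifies twisted modules over the singular cochain algebra of a locally
contractible space with cohomologically locally constant complexes of sheaves.
The inverse functor is obtained by restricting a sheaf to each singular simplex,
and the argument needs no subdivision, descent or truncation. The lifting lemma on
which it is based also yields their Schlessinger-Stasheff theorem for strong
homotopies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a reasonable topological space, a locally constant sheaf is the same thing as a
representation of the fundamental groupoid. Higher versions of this statement
replace sheaves by complexes and see the whole homotopy type of the space. Block
and Smith \cite{BS} found one for compact manifolds, using differential forms.
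Chuang, Holstein and Lazarev \cite{CHL} recast it in terms of Maurer-Cartan (MC)
elements and then replaced forms by singular cochains. Their result
\cite[Theorem 8.4]{CHL} concerns a locally contractible space $X$ and a ring $k$
of finite global dimension. It says that a sheafification functor $F$ identifies
the differential graded (dg) category $\Tw(X)$ of twisted $C^*(X)$-modules with
the cohomologically locally constant (clc) complexes of sheaves on $X$. No
finiteness, boundedness or paracompactness is assumed. Our aim is a short proof of
this theorem.

The existing proofs have to pass from local to global statements on $X$. In
\cite{CHL} the homotopy invariance of $\Tw(X)$ is established first, through a
theory of strong homotopies. Full faithfulness then comes from a twisted
barycentric subdivision and a computation with hypercovers. Essential surjectivity
is proved in turn for locally constant sheaves, for bounded complexes and for the
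two kinds of half-bounded ones. Galvin \cite{Galvin} follows this approach to
obtain a version for model categories. A second route goes through infinity local
systems. These are related to chains and cochains in \cite{Hol1,HL}, and to
sheaves in \cite{Hol2} or by the monodromy equivalence \cite{Lurie,HPT}, which
rests on Lurie's Seifert-van Kampen theorem. When $X$ is not paracompact, even the
case of constant coefficients has required a delicate subdivision argument
\cite{Sella} or hyperdescent for singular cochains \cite{Petersen}.

We avoid the local-to-global step by writing down a functor in the other
direction. A complex of sheaves $\F$ can be pulled back along every singular
simplex $\sigma:\Delta^n\to X$, and we set
\[
G\F(\sigma)=R\Gamma(\Delta^n,\sigma^{-1}\F).
\]
This is a diagram of complexes indexed by simplices. Induction on dimension shows
that locally constant diagrams of this kind are equivalent to twisted modules. The
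natural maps that compare $F$ and $G$ are then quasi-isomorphisms for a simple
reason: their sources and targets compute a single stalk, either because a simplex
is contractible or because a small open set is. Unbounded complexes need no
separate treatment.

The tools are classical. The inductive construction of MC elements goes back to
Brown \cite{Brown} and is familiar from \cite{TT} and
\cite[Theorem 3.2.7]{Block}; a special case occurs in \cite[Section 8.3]{CHL}.
Diagrams indexed by simplices are the local systems of rational homotopy theory,
cf.\ \cite{Halperin}. What we have not seen elsewhere is the use of $G$ in place
of descent.

One point in the statement needs comment. We prove that $F$ is quasi-fully
faithful with morphisms of complexes of sheaves taken in the derived sense. In
\cite{CHL} this is asserted for underived Hom complexes, by an argument whose
premise fails in general (Remark \ref{rk:projective}). We prove the underived
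assertion for all $k$ and $X$ after replacing $F$ by a naturally quasi-isomorphic
dg functor, and for $F$ itself when $k$ is a field and $X$ is hereditarily
paracompact. We do not prove it for $F$ itself in the remaining cases. The de Rham
and Dolbeault theorems of \cite{CHL} are not treated here.

Section \ref{sec:mc} contains a lifting lemma for MC elements. In Section
\ref{sec:simplicial} it is used to compare twisted modules with diagrams of
complexes. The main result, Theorem \ref{thm:main}, is stated and proved in
Section \ref{sec:sheaves}. Section \ref{sec:applications}, on which that proof
does not depend, deals with underived morphisms and re-proves the two theorems of
\cite{CHL} on strong homotopies.

\subsection{Notation and conventions}
Throughout, $k$ is a commutative ring of finite global dimension. Complexes are
cohomologically graded and may be unbounded, and $\uHom$ denotes the complex of
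homomorphisms. A \emph{dg sheaf} is a complex of sheaves of $k$-modules; it is
\emph{clc} if its cohomology sheaves are locally constant. A space is
\emph{locally contractible} if its contractible open subsets form a basis. We
write $\Delta^n$ for the topological simplex, $\Delta[n]$ for the simplicial one,
and $\sigma_{i\dots j}$ for the face of $\sigma$ with the indicated vertices. A
\emph{filtered} complex $A$ has subcomplexes
$A=\Fil^0\supset\Fil^1\supset\cdots$ with $A=\varprojlim A/\Fil^p$.

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] A map of filtered complexes that induces an isomorphism on some page
of the spectral sequences is a quasi-isomorphism \cite[Theorem 5.5.11]{Weibel}.
\item[(F2)] There is a functor $Q$ on complexes of $k$-modules, with termwise
projective values, and a natural quasi-isomorphism $QA\to A$
\cite[Section 2.3]{Hovey}. An acyclic termwise projective complex is
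contractible, because its modules of cycles are arbitrarily high syzygies and so
are projective. Hence a quasi-isomorphism of termwise projective complexes is a
homotopy equivalence.
\item[(F3)] In a simplicial module, the span of the degenerate $n$-simplices has a
natural complement \cite[Lemma 8.3.7]{Weibel}.
\item[(F4)] A locally constant sheaf on a contractible space is constant and has
no higher cohomology, cf.\ \cite[Section II.11]{Bredon}. Theorem \ref{thm:main}
needs this only for $\Delta^n$.
\end{enumerate}

\section{Maurer-Cartan elements: transport and lifting}\label{sec:mc}

Let $A$ be a dg algebra. An element $x\in A^1$ is MC if $dx+x^2=0$. The MC
elements are the objects of a dg category $\MC_{\mathrm{dg}}(A)$, in which
$\uHom(y,x)$ is $A$ with the differential $a\mapsto da+xa-(-1)^{|a|}ay$.

For a simplicial set $S$ with normalized chains $C_*(S)$ and a complex $A$, put
$C^*(S;A)=\uHom(C_*(S),A)$. This is the completed tensor product
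$A\otimes C^*(S)$ of \cite{CHL}. It is filtered by letting $\Fil^p$ consist of the
cochains that vanish on simplices of dimension less than $p$. If $A$ is a dg
algebra then so is $C^*(S;A)$, with
\[
df=d_Af-(-1)^{|f|}f\partial,\qquad
(fg)(\sigma)=\sum_{i=0}^n(-1)^{i|g|}f(\sigma_{0\dots i})\,g(\sigma_{i\dots n}).
\]

Let $\xi\in C^*(S;A)$ be MC. Its value $\xi_x$ at a vertex $x$ is an MC element of
$A$. The MC equation on an edge $e$ says that the \emph{transport}
$t_e=1-\xi(e)$ is a closed morphism $\xi_{e_1}\to\xi_{e_0}$. On a triangle
$\sigma$ it says that $t_{\sigma_{01}}t_{\sigma_{12}}$ is homotopic to
$t_{\sigma_{02}}$. Degenerate edges have transport $1$. Thus, if $S$ is a Kan
complex, every $t_e$ is a homotopy equivalence.

All the MC elements that we need will come from the following lemma.

\begin{lemma}\label{lem:lifting}
Let $\fA$ be a dg algebra and $\fM$ a left dg $\fA$-module, both filtered, with
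$\Fil^p\cdot\Fil^q\subset\Fil^{p+q}$. Given $\xi\in\fA^1$ and $\phi\in\fM^0$, put
\[
R=d\xi+\xi^2,\qquad r=d\phi+\xi\phi,
\]
and write $D$ for $d+[\xi,-]$ on $\fA$ and for $d+\xi$ on $\fM$. Suppose that $R$
and $r$ lie in $\Fil^1$, so that $a\mapsto a\phi$ induces maps of complexes
\[
(\gr^n\fA,D)\longrightarrow(\gr^n\fM,D).
\]
If these are quasi-isomorphisms for all $n\geq1$, then $\xi$ and $\phi$ can be
changed by elements of $\Fil^1$ so that $R=0$ and $r=0$.
\end{lemma}

\begin{proof}
We have $DR=0$ and $Dr=R\phi$. Suppose that $R$ and $r$ lie in $\Fil^n$, where
$n\geq1$. The two identities say that $(R,r)$ gives a cycle in the cone of
$\gr^n\fA\to\gr^n\fM$. This cone is acyclic, so there are $a\in\Fil^n\fA^1$ and
$m\in\Fil^n\fM^0$ with
\[
R+Da\equiv0,\qquad r+Dm+a\phi\equiv0\pmod{\Fil^{n+1}}.
\]
Replacing $(\xi,\phi)$ by $(\xi+a,\phi+m)$ turns $R$ into $R+Da+a^2$ and $r$ into
$r+Dm+a\phi+am$, and both lie in $\Fil^{n+1}$. It does not affect the maps of
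associated graded complexes, so the step can be repeated. The corrections converge
by completeness.
\end{proof}

\section{Twisted modules and systems on simplicial sets}\label{sec:simplicial}

In this section $S$ is a Kan complex.

\subsection{Twisted modules}
\begin{defn}
A \emph{twisted module} on $S$ is a pair $M=(V,\xi)$, where $V$ is a free graded
$k$-module and $\xi$ is an MC element of $C^*(S;\End V)$. For $N=(W,\eta)$, the
complex $\uHom(M,N)$ is $C^*(S;\uHom(V,W))$ with the differential
$f\mapsto df+\eta f-(-1)^{|f|}f\xi$. This defines the dg category $\Tw(S)$.
\end{defn}

In the language of \cite{CHL}, $M$ is the module $V\otimes C^*(S)$ with the
differential $d+\xi$. For a simplicial map $T\to S$ we write $C^*(T;M)$ for
$C^*(T;V)$ with the differential $d+\xi|_T$. At a vertex $x$ this is the
\emph{fibre} $M_x=(V,\xi_x)$. Transport makes the modules $H^q(M_x)$ into a local
coefficient system $\mathcal H^q(M)$ on $S$.

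\begin{lemma}\label{lem:contractible}
If $T$ is weakly contractible, then the restriction $C^*(T;M)\to M_x$ to any
vertex $x$ of $T$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For any $T$, the complex $\gr^pC^*(T;M)$ is the product of the $M_{\sigma_0}[-p]$
over the nondegenerate $p$-simplices $\sigma$. Up to sign, $d_1$ is the coboundary
\[
f\longmapsto\Big(\sigma\mapsto
t_{\sigma_{01}}f(\partial_0\sigma)+\sum_{i\geq1}(-1)^if(\partial_i\sigma)\Big).
\]
Therefore
\begin{equation}\label{eq:E2}
E_2^{pq}=H^p(T;\mathcal H^q(M)).
\end{equation}
If $T$ is weakly contractible, restriction to $x$ is an isomorphism on $E_2$, and
(F1) applies.
\end{proof}

\subsection{Systems}
\begin{defn}
A \emph{system} $E$ on $S$ is a contravariant functor from the category of
simplices of $S$ to complexes of $k$-modules. Thus each $\sigma\in S_n$ and
$\theta:[m]\to[n]$ give a map $\theta^*:E(\sigma)\to E(\sigma\theta)$. The system
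is \emph{locally constant} if all the $\theta^*$ are quasi-isomorphisms. We denote
the derived category of systems by $D(S)$, and its triangulated subcategory of
locally constant systems by $\Dlc(S)$.
\end{defn}

It is enough to check local constancy on the restrictions to vertices. A map of
locally constant systems is a quasi-isomorphism as soon as it is one at the
vertices.

A twisted module $M$ defines a system
\[
\widehat M(\sigma)=C^*(\Delta[n];M),\qquad\sigma:\Delta[n]\to S.
\]
This system is termwise projective, and it is locally constant by Lemma
\ref{lem:contractible}. The assignment $M\mapsto\widehat M$ is a dg functor, and
for every simplicial subset $T\subset S$ we have
\begin{equation}\label{eq:limit}
C^*(T;M)=\varprojlim_{\sigma\in T}\widehat M(\sigma).
\end{equation}
We write $\widehat V$ for the system associated with $(V,0)$.

Let $\overline E(\sigma)$ be the quotient of $E(\sigma)$ by the images of all
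degeneracy maps $E(\rho)\to E(\sigma)$. It equals $E(\sigma)$ when $\sigma$ is
nondegenerate.

\begin{lemma}\label{lem:normalized}
The functor $E\mapsto\overline E(\sigma)$ preserves quasi-isomorphisms and
termwise projectivity. If $E$ is locally constant and $\sigma$ is degenerate, then
$\overline E(\sigma)$ is acyclic.
\end{lemma}

\begin{proof}
Apply (F3) to the simplicial object $[n]\mapsto\bigoplus_{\sigma\in S_n}E(\sigma)$
and take the component at $\sigma$. This shows that
$E(\sigma)\to\overline E(\sigma)$ has a section natural in $E$. So our functor is
a retract of evaluation at $\sigma$. It therefore preserves projectivity and is
exact, whence $H(\overline E(\sigma))=\overline{H(E)}(\sigma)$. Under the last
hypothesis some degeneracy maps onto $H(E(\sigma))$, so this module is zero.
\end{proof}

A graded natural transformation $\phi:E\to\widehat W$ is determined by the maps
$\phi_\sigma:E(\sigma)\to W$, where $\phi_\sigma(e)$ is the value of the cochain
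$\phi(e)$ on the top simplex. Indeed,
$\phi(e)(\theta)=\phi_{\sigma\theta}(\theta^*e)$. The only constraint on the
$\phi_\sigma$ is that the cochains be normalized, which means that each
$\phi_\sigma$ factors through $\overline E(\sigma)$. Hence, for $N=(W,\eta)$, the
complex $\uHom(E,\widehat N)$ is filtered by the dimension of $\sigma$, and
\begin{equation}\label{eq:gr}
\gr^n\uHom(E,\widehat N)=
\prod_{\sigma\in S_n}\uHom(\overline E(\sigma),N_{\sigma_0})[-n].
\end{equation}

\begin{prop}\label{prop:systems}
Every locally constant, termwise projective system $E$ admits a quasi-isomorphism
$E\to\widehat M$ for some twisted module $M$. The functor $M\mapsto\widehat M$
induces an equivalence $\Hot(\Tw(S))\to\Dlc(S)$.
\end{prop}

\begin{proof}
Both statements rest on one observation. Let $E$ be locally constant and termwise
projective, and let $V$ and $W$ be free graded modules. Suppose that we are given
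differentials $\xi_x$ on $V$ and $\eta_x$ on $W$ for every vertex $x$, and denote
the resulting complexes by $V_x$ and $W_x$. Let $\phi:E\to\widehat V$ be a graded
map of degree zero such that every $\phi_x:E(x)\to V_x$ is a quasi-isomorphism of
complexes. We claim that
\begin{equation}\label{eq:key}
C^*(S;\uHom(V,W))\longrightarrow\uHom(E,\widehat W),\qquad f\mapsto f\phi,
\end{equation}
is a quasi-isomorphism on each $\gr^n$, for the differentials twisted by $\xi$ and
$\eta$.

By \eqref{eq:gr}, the map on $\gr^n$ is a product indexed by $\sigma\in S_n$. For
nondegenerate $\sigma$ the factor is, up to sign and shift, the map
\[
\uHom(V_{\sigma_n},W_{\sigma_0})\longrightarrow\uHom(E(\sigma),W_{\sigma_0})
\]
induced by $E(\sigma)\to E(\sigma_n)\to V_{\sigma_n}$. This composite is a
homotopy equivalence by (F2). For degenerate $\sigma$ the factor is
$0\to\uHom(\overline E(\sigma),W_{\sigma_0})$, and $\overline E(\sigma)$ is
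contractible by Lemma \ref{lem:normalized} and (F2). This proves the claim.

Now we construct $M$. Let $V$ be free of the same infinite rank in each degree,
this rank being so large that every term of every $E(x)$ is a summand of $V^0$. By
the Eilenberg swindle, the direct sum of $E(x)$ and the cone of $1_V$ is
isomorphic to $V$ as a graded module. This gives differentials $\xi_x$ on $V$ and
quasi-isomorphisms $\phi_x:E(x)\to V_x$. Extend $\xi$ and $\phi$ by zero on
simplices of positive dimension. By the claim, Lemma \ref{lem:lifting} applies to
$\fA=C^*(S;\End V)$ and $\fM=\uHom(E,\widehat V)$. It yields a twisted module $M$
and a chain map $E\to\widehat M$ which is a quasi-isomorphism at the vertices,
hence everywhere. Since any system can be replaced by its objectwise resolution
$QE$, essential surjectivity follows as well.

For full faithfulness, take $E=\widehat M$ and $\phi=1$ in \eqref{eq:key}. By
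(F1), the map $\uHom(M,N)\to\uHom(\widehat M,\widehat N)$ is a quasi-isomorphism.
It remains to see that $H^0\uHom(\widehat M,\widehat N)$ is the group of morphisms
in $D(S)$. That group is the colimit of $H^0\uHom(E,\widehat N)$ over the
quasi-isomorphisms $E\to\widehat M$. Using $Q$, we may restrict to termwise
projective $E$. For these, every
$\overline E(\sigma)\to\overline{\widehat M}(\sigma)$ is a homotopy equivalence,
by Lemma \ref{lem:normalized} and (F2). So \eqref{eq:gr} and (F1) show that the
colimit is constant.
\end{proof}

\section{Twisted modules and sheaves}\label{sec:sheaves}

Let $X$ be a locally contractible space and $S=\Sing X$. We write $\Tw(X)$ for
$\Tw(S)$, and $C^*(U;M)$ for $C^*(\Sing U;M)$. Let $D(X,\underline k)$ be the
derived category of dg sheaves. Let $\Dlf(X,\underline k)$ be its full subcategory
of objects that are locally quasi-isomorphic to complexes of free
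$\underline k$-modules. On a connected open set such a complex is constant, so the
objects of $\Dlf(X,\underline k)$ are clc.

\begin{defn}
For $M\in\Tw(X)$, the dg sheaf $FM$ is the sheafification of $U\mapsto C^*(U;M)$.
\end{defn}

\begin{thm}\label{thm:main}
The dg functor $F$ induces quasi-isomorphisms
\[
\uHom(M,N)\longrightarrow R\uHom(FM,FN)
\]
and an equivalence $\Hot(\Tw(X))\cong\Dlf(X,\underline k)$. Moreover, every clc dg
sheaf belongs to $\Dlf(X,\underline k)$.
\end{thm}

\begin{rk}\label{rk:formula}
In \cite{CHL} the sheafification is described as the quotient of $C^*(U;M)$ by the
cochains that vanish on some open cover of $U$. This is valid when $X$ is
\emph{hereditarily paracompact}, i.e.\ when all its open subsets are paracompact
Hausdorff, but not in general \cite[Proposition 0.2 and Example 0.3]{Sella}. The
resulting object of $D(X,\underline k)$ is the same in any case. Indeed,
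$C^*(U;M)$ maps quasi-isomorphically to the quotient, by \eqref{eq:E2}, (F1) and
the theorem on small simplices with local coefficients. This remains true if the
quotient is formed in each cochain degree separately. The proof of the theorem
does not use this remark.
\end{rk}

\begin{lemma}\label{lem:stalk}
Evaluation at a point is a quasi-isomorphism $(FM)_x\to M_x$, and $FM$ belongs to
$\Dlf(X,\underline k)$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:contractible}, since contractible
neighbourhoods are cofinal. For contractible $U$, the two results together show
that $C^*(U;M)\to(FM)_y$ is a quasi-isomorphism for every $y\in U$. So $FM|_U$ is
quasi-isomorphic to the constant dg sheaf with value $C^*(U;M)\simeq M_y$.
\end{proof}

\subsection{Restriction to simplices}
For a sheaf $A$ on a space $Y$, let $A\to\Gd^\bullet A$ be Godement's flabby
resolution. Thus $\Gd^0A(U)=\prod_{y\in U}A_y$, and each further term is $\Gd^0$
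of the preceding cokernel. The functors $\Gamma(Y,\Gd^p-)$ are exact. A map
$f:Y'\to Y$ and a morphism $f^{-1}A\to A'$ induce a map
$\Gamma(Y,\Gd^\bullet A)\to\Gamma(Y',\Gd^\bullet A')$, compatibly with composition
\cite[Sections II.2 and II.8]{Bredon}.

For a dg sheaf $\F$ we define $R\Gamma(Y,\F)$ to be the product total complex of
$\Gamma(Y,\Gd^p\F^q)$, filtered by $p$. It receives a natural map from
$\Gamma(Y,\F)$, which is an isomorphism when $Y$ is a point.

\begin{lemma}\label{lem:simplex}
The functor $R\Gamma(Y,-)$ preserves quasi-isomorphisms. If $\F$ is clc on
$\Delta^n$, then the restriction $R\Gamma(\Delta^n,\F)\to\F_y$ to any point is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
By exactness, $E_1^{pq}=\Gamma(Y,\Gd^p\mathcal H^q(\F))$, so that
$E_2^{pq}=H^p(Y;\mathcal H^q(\F))$. Now use (F1) and (F4).
\end{proof}

\begin{defn}
For a dg sheaf $\F$ on $X$, the system $G\F$ on $S$ is given by
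$G\F(\sigma)=R\Gamma(\Delta^n,\sigma^{-1}\F)$.
\end{defn}

By Lemma \ref{lem:simplex}, this dg functor induces a triangulated functor
$G:D(X,\underline k)\to D(S)$ that takes clc dg sheaves to locally constant
systems. Since $G\F(x)=\F_x$, it detects isomorphisms.

\begin{lemma}\label{lem:GF}
There is an isomorphism $GFM\cong\widehat M$ in $D(S)$, natural in $M$.
\end{lemma}

\begin{proof}
A simplex $\sigma:\Delta^n\to X$ gives a twisted module $\sigma^*M\in\Tw(\Delta^n)$,
and pulling back cochains gives a map $\sigma^{-1}FM\to F(\sigma^*M)$. Consider
\[
R\Gamma(\Delta^n,\sigma^{-1}FM)\to R\Gamma(\Delta^n,F(\sigma^*M))
\leftarrow C^*(\Delta^n;\sigma^*M)\to C^*(\Delta[n];M),
\]
where the last map is restriction along $\Delta[n]\to\Sing\Delta^n$. These maps
are natural in $\sigma$ and $M$, so they form a zigzag of systems from $GFM$ to
$\widehat M$. The first two systems are locally constant by Lemmas \ref{lem:stalk}
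and \ref{lem:simplex}, and the last two by Lemma \ref{lem:contractible}. At a
vertex $x$ the zigzag reads $(FM)_x\to M_x=M_x=M_x$. So all three maps are
quasi-isomorphisms.
\end{proof}

\begin{lemma}\label{lem:surjective}
If $G\F$ is locally constant, then $\F$ is isomorphic in $D(X,\underline k)$ to
$FM$ for some twisted module $M$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:systems} there is a quasi-isomorphism
$\phi:QG\F\to\widehat M$. Let $P$ be the presheaf $U\mapsto Q(\F(U))$, which maps
quasi-isomorphically to $\F$. For the simplices $\sigma$ of an open set $U$,
pulling back sections gives compatible maps $\F(U)\to G\F(\sigma)$. Apply $Q$ to
them and compose with $\phi$. By \eqref{eq:limit} we obtain a map of presheaves
\[
P(U)\longrightarrow\varprojlim_{\sigma\in\Sing U}\widehat M(\sigma)=C^*(U;M).
\]
On stalks, the composite $P_x\to(FM)_x\to M_x$ equals
$P_x\to Q(\F_x)\xrightarrow{\phi_x}M_x$. The map $P_x\to Q(\F_x)$ is a
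quasi-isomorphism because both complexes map quasi-isomorphically to $\F_x$. By
Lemma \ref{lem:stalk}, $P_x\to(FM)_x$ is then a quasi-isomorphism. So the
sheafification of $P$ maps quasi-isomorphically to both $\F$ and $FM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal L\subset D(X,\underline k)$ be the full triangulated subcategory of
those $\F$ for which $G\F$ is locally constant. The essential image of $F$ lies in
$\Dlf(X,\underline k)$, whose objects are clc, and clc objects lie in
$\mathcal L$. By Lemma \ref{lem:surjective} these four classes coincide.

In the sequence
\[
\Hot(\Tw(X))\xrightarrow{\ F\ }\mathcal L\xrightarrow{\ G\ }\Dlc(S)
\]
the composite is an equivalence, by Lemma \ref{lem:GF} and Proposition
\ref{prop:systems}. As $F$ is essentially surjective, $G$ is full.

A full triangulated functor that detects isomorphisms is faithful; we recall the
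standard argument. Suppose that $Gu=0$, and complete $u$ to a triangle
$\F\xrightarrow{u}\F'\xrightarrow{v}\F''$. Then $Gv$ has a left inverse, which has
the form $Gw$. Hence $wv$ is invertible, and $vu=0$ gives $u=0$.

Thus $G$ is fully faithful on $\mathcal L$, and therefore so is $F$. Applying this
to the shifts of $N$ gives the statement about Hom complexes.
\end{proof}

\begin{rk}
Take $k=\mathbb Z$, let $M$ be trivial of rank one, and let $N$ be a free
resolution of an abelian group. The theorem then says that the singular and sheaf
cohomology of $X$ agree, cf.\ \cite{Sella,Petersen}.
\end{rk}

\section{Applications}\label{sec:applications}

\subsection{Underived morphisms}
We keep the notation of Section \ref{sec:sheaves}, and now give dg sheaves their
ordinary Hom complexes.

\begin{rk}\label{rk:projective}
In \cite{CHL} the passage from derived to underived morphisms uses that the sheaf
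of singular cochains is projective over $k$. This fails for $k=\mathbb Z$ and
$X=[0,1]$, where the stalks of the sheaf of $0$-cochains contain nonzero elements
divisible by every positive integer.
\end{rk}

\begin{prop}\leavevmode
\begin{enumerate}
\item There are a dg functor $F'$ and a natural quasi-isomorphism $F\to F'$ such
that every $\uHom(M,N)\to\uHom(F'M,F'N)$ is a quasi-isomorphism.
\item If $k$ is a field and $X$ is hereditarily paracompact, one may take $F'=F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Throughout, $L$ denotes a finitely presented $k$-module. Call a dg sheaf $B$
\emph{pure acyclic} if $B\otimes L$ is acyclic for all $L$. By extensions and
filtered colimits, $B_x\otimes C$ is then acyclic for every complex $C$.

Write $A^+=\Hom_{\mathbb Z}(A,\mathbb Q/\mathbb Z)$, and repeat Godement's
construction with $JA(U)=\prod_{x\in U}A_x^{++}$ in place of $\Gd^0$. This gives a
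flabby resolution $J^\bullet A$. The functors $\Gamma(U,J^p-)$ are exact and
$k$-linear, and they commute with $-\otimes L$. Let $F'M$ be the product total
complex $\Tot J^\bullet FM$. Since $\uHom(B,JA)=\prod_x(B_x\otimes A_x^+)^+$, it
follows from (F1) that $\uHom(B,F'N)$ is acyclic whenever $B$ is pure acyclic. We
apply this to two cones.

The first is the cone of $FM\to F'M$. For any clc $\F$ and contractible $U\ni x$,
both maps in
\[
\Gamma(U,\Tot J^\bullet\F)\longrightarrow\Tot J^\bullet(\F_x)\longleftarrow\F_x
\]
are isomorphisms on $E_2$, by (F4). So $\F\to\Tot J^\bullet\F$ is a
quasi-isomorphism. Tensoring with $L$ commutes with products, whence
$FM\otimes L=F(M\otimes L)$. The proofs of Lemmas \ref{lem:contractible} and
\ref{lem:stalk}, applied to $M\otimes L$, show that this dg sheaf is clc with
stalks quasi-isomorphic to $M_x\otimes L$. Taking $\F=FM\otimes L$, we see that
the cone is pure acyclic. Thus $\uHom(F'M,F'N)\simeq\uHom(FM,F'N)$.

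The second is the cone of any quasi-isomorphism $P\to FM$ such that $P$ has
termwise free stalks. By (F2), $P_x\to M_x$ is a homotopy equivalence, so this
cone is pure acyclic too. Every dg sheaf has a resolution with termwise free
stalks, built from sums of sheaves $\underline k_U$
\cite[Section 5]{Spaltenstein}. Hence $\uHom(FM,F'N)$ computes $R\uHom(FM,FN)$,
and Theorem \ref{thm:main} finishes the proof.

(2) Apply the proof of (1) to an open set $U$ and the trivial module of rank one.
It shows that $C^*(U;N)\to F'N(U)$ is a quasi-isomorphism. By Remark
\ref{rk:formula}, so is $C^*(U;N)\to FN(U)$, and the terms of $FN$ are flabby.
Thus the cone of $FN\to F'N$ is a complex of flabby sheaves whose sections over
every open set are acyclic. Its sheaves of cycles are therefore flabby. Over a
field flabby sheaves are injective, by Baer's criterion for the generator
$\underline k$. So the cone is contractible and $FN\to F'N$ is a homotopy
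equivalence.
\end{proof}

\subsection{Strong homotopies}
Let $I=\Sing[0,1]$, and let $A$ be a dg algebra, discrete or pseudo-compact.
Following \cite[Section 5]{CHL}, two MC elements of $A$ are \emph{strongly
homotopic} if they are the values at $0$ and $1$ of an MC element of $C^*(I;A)$.
They are \emph{homotopy gauge equivalent} if they are isomorphic in
$\Hot(\MC_{\mathrm{dg}}(A))$. Strong homotopy of dg algebra maps $A\to B$ is the
equivalence relation generated in the same way by dg algebra maps $A\to C^*(I;B)$.
We write $\Tw(A)$ for the dg category of dg modules of the form $(V\otimes A,d+\xi)$,
and $\Tw_{\mathrm{perf}}(A)$ for the homotopy retracts of the finitely generated
ones.

Both parts of the next theorem are proved in loc.\ cit., and the first is
essentially \cite[Proposition 8.4]{BG}. The proof below works over any commutative
ring.

\begin{thm}\leavevmode
\begin{enumerate}
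\item Two MC elements of $A$ are strongly homotopic if and only if they are
homotopy gauge equivalent.
\item A strong homotopy equivalence $A\to B$ induces quasi-equivalences on
$\MC_{\mathrm{dg}}$, $\Tw$ and $\Tw_{\mathrm{perf}}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Transport along an edge from $0$ to $1$ turns a strong homotopy into a
homotopy gauge equivalence. Conversely, let $g:x\to y$ be a homotopy equivalence
in $\MC_{\mathrm{dg}}(A)$. Let $\fA=C^*(I;A)$, and let $\fM$ be $\fA$ with the
differential $m\mapsto dm-(-1)^{|m|}mx$. Define cochains $\xi$ and $\phi$,
supported on vertices, by $(\xi_0,\phi_0)=(x,1)$ and $(\xi_s,\phi_s)=(y,g)$ for
$s\neq0$. Up to sign and shift, $\gr^n\fA\to\gr^n\fM$ is the product, over
nondegenerate $n$-simplices, of the maps
\[
\uHom(\xi_{\sigma_n},\xi_{\sigma_0})\longrightarrow\uHom(x,\xi_{\sigma_0})
\]
given by composition with $\phi_{\sigma_n}$. These are quasi-isomorphisms, so
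Lemma \ref{lem:lifting} provides a strong homotopy from $x$ to $y$.

(2) Let $h:A\to C^*(I;B)$ be a dg algebra map with values $f$ and $g$ at $0$ and
$1$, and let $e$ be an edge from $0$ to $1$. For a twisted $A$-module $M=(V,\xi)$,
the element $h(\xi)$ is MC in $C^*(I;\End_B(V\otimes B))$. Its transport along $e$
is a homotopy equivalence $t_M:g_*M\to f_*M$. If $u:M\to N$ is closed, then so is
$h(u)$. Evaluating this condition on $e$ shows that $t_N\,g_*(u)-f_*(u)\,t_M$ is
the boundary of $\pm h(u)(e)$. So $f_*$ and $g_*$ are isomorphic on graded
homotopy categories, and a strong homotopy equivalence induces an equivalence of
these categories. The functors involved preserve free modules on one generator of
degree zero, finite generation and homotopy retracts. This gives all three
statements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} K.~Behrend and E.~Getzler, \emph{Geometric higher groupoids and
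categories}, in: Geometry, analysis and probability, Progr. Math. 310,
Birkh\"auser, 2017, 1--45.

\bibitem{Block} J.~Block, \emph{Duality and equivalence of module categories in
noncommutative geometry}, in: A celebration of the mathematical legacy of Raoul
Bott, CRM Proc. Lecture Notes 50, Amer. Math. Soc., 2010, 311--339.

\bibitem{BS} J.~Block and A.~Smith, \emph{The higher Riemann-Hilbert
correspondence}, Adv. Math. 252 (2014), 382--405.

\bibitem{Bredon} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{Brown} E.~H.~Brown, Jr., \emph{Twisted tensor products, I}, Ann. of
Math. 69 (1959), 223--246.

\bibitem{CHL} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Maurer-Cartan moduli
and theorems of Riemann-Hilbert type}, Appl. Categ. Structures 29 (2021),
685--728; arXiv:1802.02549.

\bibitem{Galvin} C.~Galvin, \emph{Model categories and the higher Riemann-Hilbert
correspondence}, arXiv:2501.10204.

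\bibitem{HPT} P.~J.~Haine, M.~Porta and J.-B.~Teyssier, \emph{The
homotopy-invariance of constructible sheaves}, Homology Homotopy Appl. 25 (2023),
no.~2, 97--128.

\bibitem{Halperin} S.~Halperin, \emph{Lectures on minimal models}, M\'em. Soc.
Math. France 9--10 (1983).

\bibitem{Hol1} J.~Holstein, \emph{Morita cohomology}, arXiv:1404.1327.

\bibitem{Hol2} J.~Holstein, \emph{Morita cohomology and homotopy locally constant
sheaves}, arXiv:1404.1326.

\bibitem{HL} J.~Holstein and A.~Lazarev, \emph{Categorical Koszul duality},
arXiv:2006.01705.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.

\bibitem{Lurie} J.~Lurie, \emph{Higher algebra}, 2017, Appendix A.

\bibitem{Petersen} D.~Petersen, \emph{A remark on singular cohomology and sheaf
cohomology}, arXiv:2102.06927.

\bibitem{Sella} Y.~Sella, \emph{Comparison of sheaf cohomology and singular
cohomology}, arXiv:1602.06674.

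\bibitem{Spaltenstein} N.~Spaltenstein, \emph{Resolutions of unbounded complexes},
Compositio Math. 65 (1988), 121--154.

\bibitem{TT} D.~Toledo and Y.~L.~L.~Tong, \emph{Duality and intersection theory in
complex manifolds, I}, Math. Ann. 237 (1978), 41--77.

\bibitem{Weibel} C.~A.~Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
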